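\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hmargin=2.8cm,vmargin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\G{\mathbb{G}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathscr{O}}
\newcommand\Sy{\mathsf{S}}
\newcommand\SG{\mathfrak{S}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Bl{\operatorname{Bl}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\reg{\mathrm{reg}}
\newcommand\lr[1]{\langle #1\rangle}

\begin{document}
\title[Symmetric tensors on Fano manifolds]{Fano manifolds whose algebra of symmetric tensors is not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
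We show that the algebra $H^0(X,\Sy^{\bullet}T_X)$ of a Fano manifold with big tangent bundle need not be finitely generated. Finite generation fails for the blow-up of $\P^3$ along a plane cubic, hence in the smallest possible dimension, and for a linear section of the spinor tenfold, of Picard number one. The proof combines a general obstruction with a description of the symmetric tensors on a blow-up in terms of the dual variety. This description also settles the case of the blow-up of $\P^n$ along any smooth curve of positive genus.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety. Beauville and Liu \cite{BL} have studied the graded algebra
\[S(X):=\bigoplus_{p\geq 0}H^0(X,\Sy^pT_X)=\O(T^*X)\,.\]
The most basic question about it is whether it is finitely generated. This matters most when $T_X$ is big. Then $S(X)$ generates the function field of $T^*X$, and one hopes that $\Spec S(X)$ is a symplectic variety, as it is for $X=G/P$. Fu and Liu ask when this is the case (\cite[\S 1.1]{FL}, see also \cite[\S 1.1]{Ko}). They point out that finite generation does not hold for every $X$, and they establish it for toric and horospherical varieties and for the quintic del Pezzo threefold. Kononenko \cite{Ko} has recently proved it for the equivariant compactifications of reductive groups. To our knowledge the question has remained open for Fano manifolds. We answer it in the negative.

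\begin{thm}\label{main}
The following Fano manifolds $X$ have big tangent bundle, and their algebra $S(X)$ is not finitely generated:

$1)$ the blow-up of $\P^n$ along a smooth hypersurface of degree $d$ in a hyperplane, for $3\leq d\leq n$; in particular, the blow-up of $\P^3$ along a smooth plane cubic;

$2)$ a certain smooth linear section of dimension $7$ of the spinor tenfold, which has Picard number one.

\noindent On the other hand, $S(X)$ is finitely generated for every Fano manifold of dimension $\leq 2$.
\end{thm}

So for these manifolds $S(X)$ is not noetherian, and $\P T^*X$ is neither of Fano type nor a Mori dream space. All of them are equivariant compactifications of a vector group, so Kononenko's theorem does not extend to non-reductive groups. The bigness of their tangent bundle is not new, see \cite{Li} and \cite{KKL}.

The same methods give a complete answer for curves of positive genus.

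\begin{thm}\label{curves}
Let $C\subset\P^n$, $n\geq 3$, be a smooth irreducible curve of genus $\geq 1$, and let $X$ be the blow-up of $\P^n$ along $C$.

$1)$ If $C$ lies in a hyperplane, $T_X$ is big and $S(X)$ is not finitely generated.

$2)$ If $C$ is an elliptic normal curve, $S(X)$ is a polynomial algebra on $n$ generators, of degrees $2,3,\ldots,n+1$.

$3)$ In all other cases $S(X)=\C$.
\end{thm}

In \S 2 we identify the symmetric tensors on the blow-up of $Y\subset\P^n$ with the invariant tensors on a covering of the dual space, branched along the dual variety of $Y$. We work out some examples in \S 3. In \S 4 we prove that if $T_X$ is big and $S(X)$ is finitely generated, every nontrivial action of $\C^*$ on $X$ has weights of both signs on $S(X)$. We then show that this fails in the cases above (\S\S 5 and 6).

Two earlier ideas lie behind the proof. The obstruction of \S 4 is modelled on the ring of differential operators of the cubic cone \cite{BGG}, which has no element of negative degree and is not finitely generated. The estimates of \S\S 5 and 6, which use divisors swept out by rational curves, follow the method of the total dual VMRT of H\"oring, Liu and Shao \cite{HLS}.

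\smallskip
\noindent\textbf{Notations}: The base field is $\C$, and $\P(V)$ is the space of lines in $V$. We put $S(U):=\O(T^*U)$ for any smooth variety $U$, and call its elements \emph{tensors}. For $U$ projective, $T_U$ is big if and only if $S(U)$ generates the function field of $T^*U$ \cite[\S 1.2]{FL}. We denote by $\Bl_YP$ the blow-up of $P$ along $Y$.

\section{Symmetric tensors and projective duality}

\subsection{The order along a Legendrian subvariety}\label{order}
Let $F$ be a contact manifold of dimension $2n-1$, with local contact form $\vartheta$, and let $\Lambda\subset F$ be a smooth irreducible Legendrian subvariety. We use the usual weighted filtration of contact geometry. Let $I_1$ be the ideal of $\Lambda$, let $I_2\subset I_1$ consist of the functions whose differential along $\Lambda$ is a multiple of $\vartheta$, and put
\[I_k:=\sum_{i+2j=k}I_1^iI_2^j\,.\]
Locally $I_1$ is generated by coordinates $w,u_1,\ldots,u_{n-1}$ with $w\in I_2$. If we give weight $2$ to $w$ and weight $1$ to the $u_i$, then $I_k$ is generated by the monomials of weight $\geq k$, and $\bigoplus I_k/I_{k+1}$ is a polynomial algebra over $\O_\Lambda$.

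This filtration therefore defines a valuation $\ord_\Lambda$, which we apply to rational sections of line bundles. It depends only on the generic point of $\Lambda$, so it makes sense for singular $\Lambda$ as well. Since the sheaves $I_k/I_{k+1}$ are locally free over $\O_\Lambda$, a regular section of order $\geq k$ belongs to $I_k$ at every smooth point of $\Lambda$.

\begin{lem}\label{test}
Assume $\Lambda$ smooth, and let $s$ be a section of a line bundle $L$ on $F$. Let $\gamma:\P^1\rightarrow F$ be a morphism with $\gamma^*\vartheta=0$ and $\gamma^*s\neq 0$, which maps $N$ distinct points into $\Lambda$. Then $\deg\gamma^*L\geq N\ord_\Lambda(s)$.
\end{lem}
\begin{proof}
At each of the $N$ points the functions of $\gamma^*I_1$ vanish, and those of $\gamma^*I_2$ vanish together with their derivative. So $\gamma^*s$ vanishes there to order $\geq\ord_\Lambda(s)$.
\end{proof}

\subsection{Blow-ups and double coverings}
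Let $P$ be a smooth variety of dimension $n$, and $Y\subsetneq P$ an irreducible subvariety. Its conormal variety $\Lambda_Y$ is Legendrian in $\P T^*P$; we write $\ord_Y$ for $\ord_{\Lambda_Y}$. A rational section $\sigma$ of $\Sy^pT_P$ is a rational section of $\O_{\P T^*P}(p)$, so $\ord_Y(\sigma)$ is defined.

\begin{lem}\label{local}
Let $P'\rightarrow P$ be a morphism and $E\subset P'$ a prime divisor, of one of the following types:

$a)$ $Y$ is smooth of codimension $\geq 2$, $P'=\Bl_YP$, and $E$ is the exceptional divisor;

$b)$ $Y$ is a divisor, and $P'$ is a normal finite covering, ramified with index $2$ along a divisor $E$ which lies over $Y$.

\noindent Then the pull-back of $\sigma$ to $P'$ is regular at the generic point of $E$ if and only if $\ord_Y(\sigma)\geq p$. The local equation of a reduced hypersurface which contains $Y$, and is smooth at its generic point, has order $1$ in case $a)$ and $2$ in case $b)$.
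\end{lem}
\begin{proof}
Near a general point of $Y$ take coordinates $y_1,\ldots,y_c,z_1,\ldots,z_{n-c}$ such that $Y$ is given by $y=0$. Let $\eta_i,\zeta_j$ be the dual coordinates on the fibers of $T^*P$. In the chart $\eta_c\neq 0$ we can take $w=\sum y_i\eta_i/\eta_c$, and take for the $u_i$ the functions $y_1,\ldots,y_{c-1}$ and $\zeta_j/\eta_c$. The $z_j$ and the $\eta_i/\eta_c$ $(i<c)$ are coordinates on $\Lambda_Y$.

In case $a)$ we have coordinates $e,v_2,\ldots,v_c,z$ on $P'$, with $y_1=e$ and $y_i=ev_i$. The coordinates dual to $e$ and $v_i$ are $\varepsilon=\sum y_i\eta_i/e$ and $\pi_i=e\eta_i$. Thus
\[w=e^2\frac{\varepsilon}{\pi_c}\,,\qquad \frac{\zeta_j}{\eta_c}=e\,\frac{\zeta_j}{\pi_c}\,,\qquad \frac{\eta_i}{\eta_c}=\frac{\pi_i}{\pi_c}\ \ (i\geq 2)\,,\qquad \frac{\eta_1}{\eta_c}=\frac{e\varepsilon-\sum v_i\pi_i}{\pi_c}\,.\]
On the divisor $e=0$ of $\P T^*P'$, the coordinates of $\Lambda_Y$ and the functions $w/e^2$, $y_i/e$ $(1<i<c)$, $\zeta_j/(e\eta_c)$ are algebraically independent, while $y_1/e=1$.

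In case $b)$ we have $c=1$, and we can write $y_1=e^2$. The coordinate dual to $e$ is $\varepsilon=2e\eta_1$. So $w=e^2$ and $\zeta_j/\eta_1=2e\zeta_j/\varepsilon$, and the functions $z_j$, $\zeta_j/(e\eta_1)$ are algebraically independent on $e=0$.

In both cases, a nonzero weighted homogeneous polynomial of weight $k$ in $w$ and the $u_i$, with coefficients in the function field of $\Lambda_Y$, vanishes exactly to order $k$ along $e=0$. So $\ord_Y$ is the order of vanishing along $e=0$, which gives the last assertion. Finally $\eta_c$ has a simple pole along $e=0$. Hence $\sigma=\eta_c^p\cdot(\sigma/\eta_c^p)$ vanishes there to order $\ord_Y(\sigma)-p$.
\end{proof}

\subsection{Duality}\label{duality}
Let $V$ be a vector space of dimension $\geq 2$. The incidence variety
\[F(V):=\{(x,\xi)\in\P(V)\times\P(V^*)\mid \lr{x,\xi}=0\}\]
is both $\P T^*\P(V)$ and $\P T^*\P(V^*)$. The two contact structures agree, because $\lr{dx,\xi}=-\lr{x,d\xi}$, and both tautological bundles are $\O(1,1)$. If $Y^*\subset\P(V^*)$ is the dual variety of $Y\subset\P(V)$, the biduality theorem says that $\Lambda_Y=\Lambda_{Y^*}$. Hence
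\[\ord_Y=\ord_{Y^*}\,.\]
For a smooth subvariety $Y\subsetneq\P(V)$ with connected components $Y_i$, and for $a,b\geq 0$, we put
\[A_{a,b}(Y):=\{s\in H^0(F(V),\O(a,b))\mid \ord_{Y_i}(s)\geq a\ \text{ for all } i\}\,.\]

\begin{prop}\label{dual}
$1)$ If the $Y_i$ have codimension $\geq 2$, then $S(\Bl_Y\P(V))=\bigoplus_pA_{p,p}(Y)$.

$2)$ Assume that the $Y_i^*$ are hypersurfaces. Let $\pi:M\rightarrow\P(V^*)$ be a normal Galois covering with group $G$, ramified with index $2$ over each $Y_i^*$ and \'etale outside their union. Then
\[A_{a,b}(Y)=H^0\bigl(M_{\reg},\Sy^aT_{M_\reg}\otimes\pi^*\O(b-a)\bigr)^G\,.\]
When both hypotheses hold, the graded algebras $S(\Bl_Y\P(V))$ and $S(M_\reg)^G$ are isomorphic.
\end{prop}
\begin{proof}
A tensor on the blow-up is a tensor on $\P(V)$ which is regular along the exceptional divisors. So 1) follows from Lemma \ref{local}\,$a)$.

For 2), we have $H^0(F(V),\O(a,b))=H^0(\P(V^*),\Sy^aT\otimes\O(b-a))$. An invariant section on $M_\reg$ descends to a rational section on $\P(V^*)$. That section is regular, since $d\pi$ maps $T_{M_\reg}$ to $\pi^*T_{\P(V^*)}$. Conversely, by Lemma \ref{local}\,$b)$, a section on $\P(V^*)$ lifts to $M_\reg$ if and only if its order along each $\Lambda_{Y_i^*}=\Lambda_{Y_i}$ is $\geq a$.
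\end{proof}

\section{Some examples}

\subsection{Del Pezzo surfaces}
The following proposition gives the last assertion of Theorem \ref{main}, the case of $\P^1$ being clear. In degree $\leq 4$ it follows from \cite{HLS}, \cite{KL} and \cite{BEHLV}; duality gives a uniform argument.

\begin{prop}
If $X$ is a del Pezzo surface, $S(X)$ is finitely generated.
\end{prop}
\begin{proof}
The toric case is in \cite[\S 1.2]{FL}. Otherwise $X$ is the blow-up of $\P^2$ at $k\geq 4$ points, no three of them collinear. Their duals are $k$ lines $\ell_i=0$. Extracting the square roots of the ratios $\ell_i/\ell_j$ gives a covering $M$ as in Proposition \ref{dual}, and $M$ is a smooth complete intersection of $k-3$ quadrics in $\P^{k-1}$. So $M$ is a quadric, an intersection of two quadrics, a K3 surface or a surface of general type. In each case $S(M)$ is finitely generated \cite[\S\S 2 and 3]{BL}, and therefore so is $S(X)\cong S(M)^G$.
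\end{proof}

\subsection{Curves}\label{curvesec}
Let $C\subset\P(V)=\P^n$, $n\geq 2$, be a smooth irreducible non-degenerate curve of degree $d$ and genus $g$. Taking hyperplane sections embeds $\P(V^*)$ in the symmetric product $C^{(d)}$. Let $M$ be the normalization of its inverse image in $C^d$, and let $\rho=(\rho_1,\ldots,\rho_d):M\rightarrow C^d$ be the natural map.

The monodromy group of the hyperplane sections is $\SG_d$, and the local monodromy around $C^*$ is a transposition \cite[Ch.\ III, \S 1]{ACGH}. So $M$ is irreducible, and $\pi:M\rightarrow\P(V^*)$ satisfies the hypothesis of Proposition \ref{dual}, with $G=\SG_d$.

\begin{prop}\label{curveprop}
Assume $g\geq 1$.

$1)$ We have $A_{a,b}(C)=0$ for $a>b$.

$2)$ If $g=1$ and $d=n+1$, then $\bigoplus_pA_{p,p}(C)$ is a polynomial algebra with generators of degrees $2,\ldots,n+1$. In all other cases it is reduced to $\C$.
\end{prop}
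\begin{proof}
The map $\rho$ is generically an immersion. So $\Sy^aT_{M_\reg}$ is a subsheaf of a direct sum of line bundles $\bigotimes_i\rho_i^*T_C^{a_i}$, with $\sum a_i=a$. The duals of these line bundles are nef on $M$. Since $\pi^*\O(1)$ is ample and $M$ is normal, 1) follows. If $g\geq 2$ and $a>0$ these line bundles have negative degree with respect to $\pi^*\O(1)$, so $A_{a,a}(C)=0$.

Let $g=1$, and let $\mathfrak t$ be the Lie algebra of $C^d$. The image of $\rho$ lies in a fiber of the sum map $C^d\rightarrow\Pic^d(C)$. This fiber is an abelian variety, and its Lie algebra $\mathfrak h\subset\mathfrak t$ is the standard irreducible representation of $\SG_d$. If $d=n+1$, then $M$ is the whole fiber. Hence $S(M)^G=(\Sy^\bullet\mathfrak h)^{\SG_d}$, which is a polynomial algebra as stated.

Suppose $d>n+1$. A tensor of degree $a$ on $M_\reg$ is a constant element of $\Sy^a\mathfrak t$. It lies in $\Sy^aT$ for each tangent space $T=d\rho(T_mM)$ at a smooth point $m$ where $\rho$ is an immersion. So it lies in $\Sy^a\mathfrak t_0$, where $\mathfrak t_0$ is the intersection of these tangent spaces. But $\mathfrak t_0$ is a subrepresentation of $\mathfrak h$ of dimension $\leq n<d-1$, hence it is zero.
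\end{proof}

Together with Proposition \ref{dual}, this proves 2) and 3) of Theorem \ref{curves}.

\smallskip
\noindent\emph{Remarks}$.-$ 1) For an elliptic normal curve, our isomorphism is induced by a birational map from $T^*X$ to $T^*M/\SG_{n+1}$ which is symplectic up to sign. So the $n$ generators Poisson-commute. They define a completely integrable system on $T^*X$, whose general fiber is birational to the abelian variety $M$. For $n=3$ this is an analogue, on a Fano threefold, of the system carried by an intersection of two quadrics \cite{BEHLV}.

\noindent 2) For the rational normal curve in $\P^n$, $n\geq 3$, we have $M=(\P^1)^n$. Hence $\Spec S(X)$ is the $n$-th symmetric product of the quadratic cone $\Spec S(\P^1)=\C^2/\{\pm1\}$.

\section{An obstruction to finite generation}

An action of $\C^*$ on $X$ lifts to $T^*X$ and defines a second grading on $S(X)$. We say that $f$ has \emph{weight} $m$ if $f(t\cdot u)=t^mf(u)$ for all $t\in\C^*$ and $u\in T^*X$.

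\begin{prop}\label{obs}
Let $X$ be a smooth projective variety with a nontrivial action of $\C^*$. If $T_X$ is big and $S(X)$ is finitely generated, then $S(X)$ contains nonzero elements of positive weight and nonzero elements of negative weight.
\end{prop}

Put $S:=S(X)$ and $Z:=\Spec S$. Then $Z$ is a normal variety, and $\varphi:T^*X\rightarrow Z$ is birational. We need a standard property of this map (compare \cite[Lemma 3.1]{Ko}).

\begin{lem}\label{codim}
The rational map $\varphi^{-1}$ is defined at the generic point of every prime divisor $D\subset Z$.
\end{lem}
\begin{proof}
Let $g\in S$ be a nonzero function vanishing on $D$, and let $E_1,\ldots,E_r$ be the components of its divisor on $T^*X$. Suppose that no $E_i$ dominates $D$. Then there is $h\in S$ which vanishes on all the $E_i$ but not on $D$. For large $N$ the function $h^N/g$ is regular on $T^*X$, so it belongs to $S$. But it has a pole along $D$, a contradiction.

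So some $E_i$ dominates $D$. The local rings of $D$ and $E_i$ are discrete valuation rings of the same field, and one dominates the other. Hence they are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{obs}]
We may invert the action, so it suffices to derive a contradiction from the assumption that all weights are $\geq 0$.

Let $\theta$ be the vector field which generates the action on $X$; it is a nonzero element of $S$ of weight $0$. Let $\delta$ be the vector field which generates the action on $T^*X$, so that $\delta f=mf$ if $f$ has weight $m$. The Liouville form $\alpha$ of $T^*X$ satisfies $\alpha(\delta)=\theta$.

Let $L$ be the fraction field of $S$, and $K$ that of the subring $S^0$ of elements of weight $0$. The algebra $A:=S\otimes_{S^0}K$ is normal, finitely generated over $K$, and non-negatively graded by the weight, with $A^0=K$. By Noether normalization it is finite over a polynomial subalgebra $B=K[g_1,\ldots,g_k]$, where $g_i$ is homogeneous of weight $m_i>0$. Write the image of $\alpha$ in $\Omega^1_{L/K}$ as $\sum a_i\,dg_i$, with $a_i\in L$. Since $\delta$ is a $K$-derivation of $L$, we have
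\begin{equation}\label{theta}
\theta=\sum_i m_ia_ig_i\,.
\end{equation}

Let $\Tr$ be the trace from $L$ to the fraction field of $B$. We claim that $\Tr(a_i)\in B$. Let $\mathfrak q$ be a prime ideal of height one in $B$. The ring $A_{\mathfrak q}$ is the integral closure of $B_{\mathfrak q}$ in $L$, and its localizations at maximal ideals are local rings of prime divisors of $Z$. By Lemma \ref{codim}, $\sum a_i\,dg_i$ comes from $\Omega^1_{A_{\mathfrak q}/K}$. The different $\mathfrak d$ of $A_{\mathfrak q}$ over $B_{\mathfrak q}$ annihilates $\Omega^1_{A_{\mathfrak q}/B_{\mathfrak q}}$ \cite[Ch.\ III, \S 7]{Se}. Therefore $a_i\in\mathfrak d^{-1}$, and $\Tr(a_i)\in B_{\mathfrak q}$. As this holds for every $\mathfrak q$, the claim follows.

Now take the trace of \eqref{theta}. The left-hand side gives a nonzero element of $K$. The right-hand side gives an element of the ideal $(g_1,\ldots,g_k)$ of $B$. This is a contradiction.
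\end{proof}

\section{Subvarieties of a hyperplane}

\subsection{A criterion}\label{crit}
Let $V$ be a vector space of dimension $n\geq 2$. We view $\P^n=\P(\C\oplus V)$ as the union of the affine space $V$ and the hyperplane at infinity $\P(V)$. Let $Y\subsetneq\P(V)$ be a nonempty smooth subvariety. We put $X_Y:=\Bl_Y\P^n$, and denote by $E$ the exceptional divisor. The translations and homotheties of $V$ act on $X_Y$.

The algebra $S(V)$ consists of the polynomials $f(x,\xi)$ on $V\times V^*$. A polynomial of bidegree $(a,b)$ is a tensor of degree $b$, and has weight $a-b$ for the homotheties. The Euler vector field is $\theta=\lr{x,\xi}$. Let $R(Y)\subset S(V)$ be the bigraded subalgebra of the tensors which are regular at the generic points of $E$. It contains $S(X_Y)$.

\begin{lem}\label{hyp}
$1)$ The tangent bundle of $X_Y$ is big.

$2)$ If $R(Y)$ contains a nonzero element of weight $m$, then $A_{a,b}(Y)\neq 0$ for some $a,b$ with $a-b=m$.
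\end{lem}
\begin{proof}
Use coordinates $(t,x;\tau,\xi)$ on $F(\C\oplus V)$, subject to $t\tau+\lr{x,\xi}=0$. A tensor $f\in S(V)$ of bidegree $(a,b)$ is the rational section $t^{b-a}f(x,\xi)$ of $\O(b,b)$. Setting $\tau=1$ and $t=-\theta$ identifies the open subset $\tau\neq 0$ with $\P(V)\times V^*$, and the contact form with $\lr{x,d\xi}$.

Let $Y_i$ be a component of $Y$. In this chart its conormal variety is
\[\hat\Lambda_i=\{(x,\xi)\mid x\in Y_i\,,\ \xi\text{ vanishes on the projective tangent space to $Y_i$ at }x\}\,.\]
Let $\nu_i$ be the order along $\hat\Lambda_i$. By Lemma \ref{local}\,$a)$ we have $\nu_i(\theta)=\nu_i(t)=1$, and $f$ is regular along $E$ if and only if $\nu_i(\theta^{b-a}f)\geq b$ for all $i$. Thus
\begin{equation}\label{nu}
f\in R(Y)\quad\Longleftrightarrow\quad \nu_i(f)\geq a\ \text{ for all } i\,.
\end{equation}
If moreover $a\leq b$, the section $t^{b-a}f$ is regular, so $f\in S(X_Y)$.

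1) Let $\Delta(\xi)$ be a nonzero form of positive degree which vanishes on the dual varieties $Y_i^*\subset\P(V^*)$. Then $\nu_i(\Delta)\geq 1$. So $S(X_Y)$ contains the coordinates $\xi_j$ and the products $x_j\Delta(\xi)$, and these generate the function field of $T^*V$.

2) Let $f\in R(Y)$ be nonzero and bihomogeneous, of weight $m$. If $\theta$ divides $f$, then $f/\theta$ is again in $R(Y)$ by \eqref{nu}, and has the same weight. So we may assume that $\theta$ does not divide $f$. Then $f$ restricts to a nonzero section $s$ of $\O(a,b)$ on $F(V)$, where $(a,b)$ is its bidegree.

The hypersurface $\{\theta=0,\ \xi\neq 0\}$ of $\P(V)\times V^*$ is a $\C^*$-bundle over $F(V)$. On it, $\hat\Lambda_i$ is the inverse image of $\Lambda_{Y_i}\subset F(V)$, and $\lr{x,d\xi}$ is the pull-back of the contact form. Hence the ideals $I_k$ of $\hat\Lambda_i$ restrict into the pull-backs of those of $\Lambda_{Y_i}$. This gives $\ord_{Y_i}(s)\geq\nu_i(f)\geq a$, that is, $s\in A_{a,b}(Y)$.
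\end{proof}

\begin{prop}\label{criterion}
Assume that $Y\subset\P(V)$ satisfies
\[A_{a,b}(Y)=0\quad\text{for all } a>b\,.\tag{$*$}\]
Then $T_X$ is big and $S(X)$ is not finitely generated in each of the following cases:

$a)$ $X$ is a smooth projective variety with a $\C^*$-equivariant birational morphism $X_Y\rightarrow X$, which is an open embedding on $V$ and contracts no component of $E$ (for instance $X=X_Y$);

$b)$ $X$ is the blow-up of $X_Y$ at the origin of $V$;

$c)$ $X=\Bl_Y\P(W\oplus V)$, where $W$ is any nonzero vector space.
\end{prop}
\begin{proof}
By Lemma \ref{hyp}, $R(Y)$ has no nonzero element of positive weight. In view of Proposition \ref{obs}, it suffices to check that $T_X$ is big and that $S(X)$ has no such element either.

$a)$ Tensors descend along a birational morphism of smooth projective varieties. So $S(X_Y)\subset S(X)\subset R(Y)$, which gives both properties.

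$b)$ We have $S(X)\subset S(X_Y)$. The tensor $\theta$ has order $2$ along the conormal variety of the origin: it defines the function $w$ in the proof of Lemma \ref{local}. By that lemma $S(X)$ contains $\theta$, and contains $\theta^pf$ for every $f\in S(X_Y)$ of degree $p$. So $T_X$ is big.

$c)$ Since $Y$ lies in a hyperplane, $T_X$ is big by Lemma \ref{hyp}. Let $\C^*$ act trivially on $W$ and by homotheties on $V$. For $w_0\in W$ and $\tau_0\in W^*$ with $\lr{w_0,\tau_0}=1$, consider the equivariant embedding
\[j:F(\C\oplus V)\rightarrow F(W\oplus V)\,,\qquad (t,x;\tau,\xi)\mapsto(tw_0+x,\ \tau\tau_0+\xi)\,.\]
It preserves the contact form, and maps the first conormal variety of $Y$ into the second. So $j^*I_k\subset I_k$ for all $k$. By Proposition \ref{dual}, $j^*$ induces a homomorphism $S(X)\rightarrow S(X_Y)$ which preserves the weights. As $(w_0,\tau_0)$ varies, the images of $j$ cover a dense subset of $F(W\oplus V)$. Hence every element of $S(X)$ of positive weight is zero.
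\end{proof}

A curve of positive genus satisfies $(*)$ in its linear span (Proposition \ref{curveprop}). So case $c)$ completes the proof of Theorem \ref{curves}.

\subsection{Hypersurfaces}

\begin{prop}\label{hyper}
A smooth hypersurface $Y\subset\P(V)$ of degree $d$ satisfies $(*)$ if $n\geq 3$ and $d\geq 3$, or if $n=2$ and $d\geq 4$.
\end{prop}
\begin{proof}
If $n=2$, then $F(V)=\P^1$, and a nonzero element of $A_{a,b}(Y)$ is a form of degree $a+b$ with $d$ zeros of multiplicity $\geq a/2$. So $a+b\geq 2a$.

Let $n\geq 3$. For a nonzero section $s$ of $\O(a,b)$ on $F(V)$, put
\[\lambda(s):=2a+b-3\ord_Y(s)\,.\]
It suffices to prove that $\lambda(s)\geq 0$, since $\ord_Y(s)\geq a$ then implies $b\geq a$. Note that $\lambda(ss')=\lambda(s)+\lambda(s')$.

Let $q(x)$ and $\Delta(\xi)$ be the equations of $Y$ and $Y^*$. They define prime divisors in $F(V)$, and both have order $2$ along $\Lambda_Y=\Lambda_{Y^*}$ (Lemma \ref{local}). Since $\deg\Delta=d(d-1)^{n-2}\geq 6$, we have $\lambda(q)=2d-6\geq 0$ and $\lambda(\Delta)=\deg\Delta-6\geq 0$.

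So we may assume that $s$ is divisible neither by $q$ nor by $\Delta$. The divisor $q=0$ is covered by the lines obtained by fixing $x\in Y$ and letting $\xi$ move in a pencil of hyperplanes through $x$ which contains the tangent hyperplane. These lines are tangent to the contact distribution and meet $\Lambda_Y$. Lemma \ref{test} gives $b\geq\ord_Y(s)$. Similarly, the divisor $\Delta=0$ is covered by the lines obtained by fixing $\xi\in Y^*$ and letting $x$ move on a line of $\xi$ through a point of tangency. This gives $a\geq\ord_Y(s)$. Therefore $\lambda(s)\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $1)$]
Let $h$ be the pull-back to $X_Y$ of the hyperplane class. The Picard number of $X_Y$ is $2$, and the classes $h$ and $dh-E$ are nef. So $-K_{X_Y}=(n+1-d)h+(dh-E)$ is ample for $d\leq n$. The result follows from Propositions \ref{criterion} and \ref{hyper}.
\end{proof}

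\noindent\emph{Remarks}$.-$ 1) For a plane cubic $Y$, the threefold $X_Y$ belongs to the family 2.28 of Mori and Mukai \cite{MM}. Case $b)$ of Proposition \ref{criterion} gives a second family of Fano threefolds with the same properties, namely 3.14. For $n=2$ we get a rational surface with big tangent bundle whose algebra is not finitely generated: the plane blown up at four collinear points.

\noindent 2) For a plane cubic the algebra can be described explicitly. Let $M$ be the abelian surface of \S\ref{curvesec}, and let $\hat M\rightarrow M$ be the pull-back of the $\C^*$-bundle $V^*\smallsetminus\{0\}\rightarrow\P(V^*)$. By $(*)$ and the proof of Lemma \ref{hyp} we have $S(X_Y)=R(Y)$. A polynomial of bidegree $(a,b)$ can also be read as a tensor of degree $a$ on $V^*$. By Lemma \ref{local}\,$b)$, condition \eqref{nu} then says that it lifts to $\hat M$. Thus, as an ungraded algebra,
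\[S(X_Y)\cong S(\hat M)^{\SG_3}\,.\]
Here $\hat M$ is a punctured cone over an abelian surface, which explains the analogy with \cite{BGG}.

\section{A Fano manifold with Picard number one}

Let $U$ be a vector space of dimension $5$, and let $V\subset\bigwedge^2U$ be a general subspace of dimension $7$. Then $Y:=\G(2,U)\cap\P(V)$ is the quintic del Pezzo threefold. The main step is the following.

\begin{prop}\label{V5}
The threefold $Y\subset\P(V)=\P^6$ satisfies $(*)$.
\end{prop}

We will use some classical facts. The group $\Pic(Y)$ is generated by $\O_Y(1)$, and $K_Y=\O_Y(-2)$. The dual variety $Y^*$ is a hypersurface, of degree $10$. The lines of $Y$ are parameterized by $\P^2$, three of them pass through a general point, and they have trivial normal bundle except for a one-dimensional family \cite{FN}.

\subsection{Pentagons}
For $\xi\notin Y^*$, the surface $Y_\xi:=Y\cap\xi$ is a quintic del Pezzo surface, anticanonically embedded in $\xi\cong\P^5$. Its ten lines can be indexed by the two-element subsets of $\{1,\ldots,5\}$, in such a way that two lines meet when the subsets are disjoint.

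A \emph{pentagon} is a cycle $\Gamma=\ell_1+\cdots+\ell_5$ of five of these lines, with vertices $p_i=\ell_i\cap\ell_{i+1}$ $(i\in\Z/5)$. There are $12$ pentagons, and each line belongs to $6$ of them. The Weyl group $\SG_5$ acts simply transitively on the $120$ \emph{labelled} pentagons $(\ell_1,\ldots,\ell_5)$. A pentagon has intersection number $1$ with each of the ten lines, so it is a hyperplane section of $Y_\xi$. Thus it spans a subspace $\Pi_\Gamma\cong\P^4$ of $\xi$, and its vertices are linearly independent.

The monodromy group of the family $(Y_\xi)$ is $\SG_5$. Indeed, by Lefschetz theory \cite[Ch.\ 2 and 3]{Vo} it is generated by the reflections in the vanishing cycles, which are transpositions. Since $b_2(Y)=1$, these cycles span the orthogonal of $K_{Y_\xi}$ over $\mathbb Q$. So the transpositions generate a transitive subgroup, which must be $\SG_5$. Consequently \emph{the pairs formed by a hyperplane $\xi\notin Y^*$ and a labelled pentagon of $Y_\xi$ form an irreducible variety}.

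The hyperplanes of $\P^6$ containing $\Pi_\Gamma$ form a pencil, to which $\xi$ belongs. The projective tangent space to $Y$ at $p_i$ is a $\P^3$. It is not contained in $\xi$, and it contains the plane spanned by $\ell_i$ and $\ell_{i+1}$, which lies in $\Pi_\Gamma$. Hence exactly one member $\xi_i$ of the pencil is tangent to $Y$ at $p_i$, and $\xi_i\neq\xi$.

\begin{lem}\label{distinct}
For $\xi$ general, the five hyperplanes $\xi_1,\ldots,\xi_5$ are distinct.
\end{lem}
\begin{proof}
Otherwise, by irreducibility, there are indices $i\neq j$ such that $\xi_i=\xi_j$ for all labelled pentagons. Rotating the labels gives $\xi_{i+k}=\xi_{j+k}$ for all $k$. Since $5$ is prime, all the $\xi_i$ are then equal to the same hyperplane $\xi'$.

As $\xi$ is general, the lines $\ell_i$ have trivial normal bundle in $Y$. The equation of $\xi'$ defines a section of $N^*_{\ell_i/Y}(1)\cong\O_{\P^1}(1)^{\oplus 2}$ which vanishes at $p_{i-1}$ and $p_i$, hence identically. So $Y\cap\xi'$ is singular along $\Gamma$. This surface is integral, because $\O_Y(1)$ generates $\Pic(Y)$. Its general hyperplane section is then an integral curve of arithmetic genus $1$ with at least five singular points, which is impossible.
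\end{proof}

Let $D\subset F(V)$ be the closure of the set of pairs $(x,\xi)$ such that $\xi\notin Y^*$ and $x\in\Pi_\Gamma$ for some pentagon $\Gamma\subset Y_\xi$. It is a prime divisor, and its general fiber over $\P(V^*)$ is a union of $12$ hyperplanes. So its equation $g$ is a section of $\O(12,\beta)$ for some integer $\beta$.

\begin{lem}\label{class}
We have $\beta\geq 18$ and $\ord_Y(g)\leq 12$.
\end{lem}
\begin{proof}
Let $\mathscr Y=\{(x,\xi)\in F(V)\mid x\in Y\}$, a $\P^5$-bundle over $Y$. Let $\mathscr L\subset\mathscr Y$ be the set of pairs $(x,\xi)$ such that $\xi$ contains a line of $Y$ through $x$. It is a prime divisor which dominates $\P(V^*)$.

Locally over $\P(V^*)\smallsetminus Y^*$, the section $g$ is the product of the equations of the $12$ hyperplanes $\Pi_\Gamma$, up to a unit. None of these hyperplanes contains $Y_\xi$, and each line of $Y_\xi$ lies in $6$ of them. So $g_{|\mathscr Y}$ is nonzero and vanishes to order $\geq 6$ along $\mathscr L$. A general fiber of $\mathscr Y\rightarrow Y$ meets $\mathscr L$ in three hyperplanes. Hence $\beta\geq 18$.

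Let $\xi$ be a general point of $Y^*$, tangent to $Y$ at $p$. Since $D$ is irreducible and dominates $\P(V^*)$, it does not contain the fiber of $F(V)$ over $\xi$. Lemma \ref{test}, applied to a general line of this fiber through $(p,\xi)$, gives $\ord_Y(g)\leq 12$.
\end{proof}

\subsection{Proof of Proposition \ref{V5}}
For a nonzero section $s$ of $\O(a,b)$ on $F(V)$, put
\[\lambda(s):=4a+b-5\ord_Y(s)\,.\]
As before, $\lambda$ is additive, and it suffices to prove that $\lambda(s)\geq 0$. By Lemma \ref{class} we have $\lambda(g)\geq 48+18-60>0$. So we may assume that $s$ does not vanish on $D$.

Let $(x,\xi)$ be a general point of $D$, so that $s(x,\xi)\neq 0$, and let $\Gamma$ be a pentagon of $Y_\xi$ with $x\in\Pi_\Gamma$. Choosing representatives in $V$, we can write $x=\sum c_ip_i$ with all $c_i\neq 0$. Parameterize the pencil of hyperplanes containing $\Pi_\Gamma$ by $\xi(t)=\xi+t\xi'$, with $\xi'$ different from the $\xi_i$. By Lemma \ref{distinct}, the $\xi_i$ correspond to five distinct nonzero values $t_i$ of $t$. Put
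\[x(t):=\sum_{i=1}^5c_i\prod_{j\neq i}\Bigl(1-\frac{t}{t_j}\Bigr)\,p_i\,.\]
This is a rational normal quartic in $\Pi_\Gamma$, which passes through $x$ for $t=0$ and through $p_i$ for $t=t_i$.

Since $\xi$ and $\xi'$ vanish on $\Pi_\Gamma$, the map $\gamma(t):=(x(t),\xi(t))$ takes its values in $F(V)$ and satisfies $\lr{x(t),d\xi(t)}=0$. We have $\gamma(0)=(x,\xi)$, so $\gamma^*s\neq 0$, and $\gamma(t_i)=(p_i,\xi_i)\in\Lambda_Y$ for $i=1,\ldots,5$. Lemma \ref{test} gives $4a+b\geq 5\ord_Y(s)$, as required.\qed

\subsection{Proof of Theorem \ref{main}, 2)}
The variety we need comes from the work of Fu and Hwang \cite{FH}; we recall its construction. The spinor tenfold $\Sigma\subset\P(\C\oplus\bigwedge^2U\oplus\bigwedge^4U)$ is the closure of the set of points $(1,x,\frac12x\wedge x)$, for $x\in\bigwedge^2U$. Put
\[X:=\Sigma\cap\P\bigl(\C\oplus V\oplus\textstyle\bigwedge^4U\bigr)\,.\]

The dual variety $\Sigma^*$ is the spinor tenfold of the dual representation (see \cite{Ku}). It meets $\P(\bigwedge^2U^*)=\P^9$ along $\G(2,U^*)$, which has dimension $6$. The equations of our linear section form the plane $\P(V^\perp)\subset\P(\bigwedge^2U^*)$. Since $V$ is general, this plane does not meet $\Sigma^*$. Hence $X$ is smooth of dimension $7$. By the Lefschetz theorem $\Pic(X)=\Z\cdot\O_X(1)$, and by adjunction $K_X=\O_X(-5)$. So $X$ is a Fano manifold with Picard number one.

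The base scheme of the rational map
\[\P(\C\oplus V)\dashrightarrow X\,,\qquad (t,x)\mapsto(t^2,\ tx,\ \tfrac12x\wedge x)\]
is $Y$. So this map induces a birational morphism $X_Y\rightarrow X$. The morphism is $\C^*$-equivariant, and identifies $V$ with the complement of a hyperplane section of $X$. That hyperplane section, which has dimension $6$, is the union of the images of $E$ and of the strict transform of $\P(V)$. The second image lies in $\P(\bigwedge^4U)=\P^4$, so $E$ is not contracted. By Propositions \ref{V5} and \ref{criterion}\,$a)$, the bundle $T_X$ is big and $S(X)$ is not finitely generated.\qed

\medskip
\noindent\emph{Remark}$.-$ Our method needs an action of $\C^*$, and it leaves two questions open. We do not know whether finite generation can fail for a Fano manifold without vector fields. Nor do we know whether, for $T_X$ big, finite generation of $S(X)$ forces $\Spec S(X)$ to have symplectic singularities. By \cite{FL}, a positive answer to the second question would mean that, for $T_X$ big, $S(X)$ is finitely generated exactly when $\P T^*X$ is of Fano type.

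\end{document}
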